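# The almost sure Malthusian exponent and the exact survival threshold of reinforced Galton–Watson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Mallein computed the growth rate $\log m$ of the *mean* population of a reinforced Galton–Watson process. We determine the growth rate of the population itself. Almost surely on survival, $n^{-1}\log Z(n)$ converges to a constant $\alpha$, and we decide exactly when $\alpha=\log m$. We also find the growth rate of every moment of order $p\ge0$, and an explicit necessary and sufficient condition for survival. This proves their conjecture that extinction can be almost sure although the mean grows exponentially. The process survives at the threshold itself, and grows exponentially there.

## 1. Introduction

### 1.1 The model

Fix $q\in(0,1)$ and a law $\nu=(\nu_j)$ on $\mathbb Z_+$ with bounded support. Put $S=\{j\ge1:\nu_j>0\}$ and $k=\max S$. We assume $|S|\ge2$, since otherwise the process is an ordinary Galton–Watson process from generation 1 on. Let $\Delta$ be the set of probability vectors on $S$, and set
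$$\pi_j(\mu)=q\mu_j+(1-q)\nu_j .$$

The root reproduces according to $\nu$. The *history* of an individual in generation $n\ge1$ is the word $w\in S^n$ listing the offspring numbers of its ancestors. Write $\bar w\in\Delta$ for the empirical distribution of $w$. Independently of the others, this individual has $j\in S$ children with probability $\pi_j(\bar w)$, and no child with the remaining probability. Let $Z(n)$ be the size of generation $n$.

Define
$$\Pi(t)=\prod_{j\in S}(1-jt)^{(1-q)\nu_j/q},\qquad m=\frac q{\int_0^{1/k}\Pi(t)\,dt},\qquad m_*=k\big(q+(1-q)\nu_k\big),$$
$$L(\mu,\eta)=\sum_{j\in S}\eta_j\log\frac{j\,\pi_j(\mu)}{\eta_j}\quad(\mu,\eta\in\Delta),\qquad \lambda=\max_{\mu\in\Delta}L(\mu,\mu).$$

### 1.2 Previous results

The best results I know are due to Bertoin and Mallein.

* The main theorem of [1] states that $n^{-1}\log\mathbb E Z(n)\to\log m$. More precisely, $m^{-n}\mathbb EZ(n)\to k\nu_k/m_*$, with a polynomial error bound.
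* Suppose the root has $k$ children. By [2], if $m_*\le1$ then $m^{-n}Z(n)\to0$ in probability. If $m_*>1$, it converges in $L^1$, and the limit is positive exactly when the subpopulation with histories $kk\cdots k$ survives. This leaves the growth rate undetermined when $m_*\le 1$, and also when that subpopulation dies.
* Survival requires $m>1$ [2]. A sufficient condition from [2] was generalized in [3]; in our notation the latter reads $\lambda>0$.
* It is conjectured in [1], and again in [2], that almost sure extinction is possible when $m>1$.

### 1.3 New results

The constant $\lambda$ is explicit. For $0<z<1/(ek)$, let $\theta_j\in(0,1)$ solve $\theta_je^{-\theta_j}=jz$, and set
$$\mu^*_j=\frac{1-q}{q}\,\frac{\nu_j\theta_j}{1-\theta_j}.$$
The sum of the $\mu_j^*$ increases continuously from $0$ to $\infty$ with $z$. Fix the unique $z$ for which it equals 1. Lemma 1 below shows that
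$$\lambda=\log\frac qz-1+\frac{1-q}{q}\sum_{j\in S}\nu_j\theta_j. \tag{1}$$

Let $\mathcal X$ be the set of Lipschitz paths $x:[0,1]\to\mathbb R^S$ with $x(0)=0$ and $\dot x\in\Delta$ a.e. Put
$$\bar x(s)=\frac{x(s)}s,\qquad F_x(s)=\int_0^sL(\bar x(t),\dot x(t))\,dt,\qquad \underline F_x=\min_{[0,1]}F_x\le0 .$$
Call $x$ *admissible* if $\underline F_x=0$.

**Theorem A (survival).** The process survives with positive probability if and only if $\lambda\ge0$. If $\lambda<0$, then $\mathbb P(Z(n)>0)$ decays exponentially. In all cases $\lambda<\log m$.

**Theorem B (almost sure exponent).** Suppose $\lambda\ge0$. Almost surely on survival,
$$\lim_{n\to\infty}\frac1n\log Z(n)=\alpha:=\max\{F_x(1):x\in\mathcal X\text{ admissible}\}.$$
Moreover $\lambda<\alpha\le\log m$, and $\alpha=\log m$ if and only if $m_*\ge1$.

**Theorem C (all moments).** For every $p\ge0$,
$$\lim_{n\to\infty}\frac1n\log\mathbb E\big[Z(n)^p;Z(n)>0\big]=\Lambda(p):=\sup_{x\in\mathcal X}\big\{pF_x(1)+(1-p)\underline F_x\big\}.$$
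We have $\Lambda(1)=\log m$. If $m_*\ge1$, then $\Lambda(p)=p\log m$ for all $p\ge0$. If $m_*<1$, then $\Lambda(p)<p\log m$ for $0<p<1$ and $\Lambda(p)>p\log m$ for $p>1$.

The Malthusian exponent of [1] is the case $p=1$ of Theorem C. We do not refine the polynomial error bound of [1]. In Theorem A, survival for $\lambda>0$ is due to [3], while extinction for all $\lambda<0$ and survival for $\lambda=0$ are new. The proofs do not rely on results of [1–3].

**Corollary D.** The conjecture of [1, 2] holds. More precisely, let $\nu^+$ be any law with support $S$, let $qk<1$, and take $\nu=(1-t)\delta_0+t\nu^+$. There is $t_c\in(0,1)$ such that:

1. survival has positive probability exactly when $t\ge t_c$;
2. at $t=t_c$, the population grows exponentially, almost surely on survival;
3. for $t<t_c$ close to $t_c$, extinction is almost sure although $m>1$.

For a concrete example, take $q=\frac13$ and $(\nu_0,\nu_1,\nu_2)=(\frac5{12},\frac12,\frac1{12})$. Then $m=\frac{91}{90}$ and extinction is almost sure.

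**Methods.** Counting individuals along paths, under the constraint that the expected count never becomes exponentially small, is an idea used in [4] for branching Brownian motion. Entropy functionals of this kind for reinforced sequences appear in [5] and [3]. We use the spine method of [8], and an energy in the spirit of [7]. The main new steps are a logarithmically slow drift that gives survival at $\lambda=0$ (Section 5), and a steering argument that proves Theorem B on the whole survival event (Section 6).

Throughout, $|\cdot|$ is the $\ell^1$ norm on vectors and $e_j$ is the $j$th unit vector. Constants $c,C>0$ may change from line to line. Unless stated otherwise, they depend only on $\nu$ and $q$.

## 2. The variational problems

### 2.1 An identity for $L$

The function $L$ is continuous, and it is jointly concave by the log-sum inequality. Each $\pi_j$ is bounded below, so $\log\pi_j$ is Lipschitz and
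$$|L(\mu,\eta)-L(\mu',\eta)|\le C|\mu-\mu'|.$$
Let $D(y\|y')=\sum_j\big(y_j\log(y_j/y_j')-y_j+y_j'\big)\ge0$. For any $b\in(0,\infty)^S$, with $b\pi$ denoting the coordinatewise product,
$$L(\mu,\eta)=\sum_j\eta_j\log\frac j{b_j}+\langle b,\pi(\mu)\rangle-1-D(\eta\,\|\,b\pi(\mu)). \tag{2}$$

**Lemma 1.** Formula (1) holds, and
$$L(\mu,\eta)=\lambda-\langle\theta,\eta-\mu\rangle-\mathcal D(\mu,\eta),\qquad c|\chi|^2\le\mathcal D(\mu,\eta)\le C|\chi|^2, \tag{3}$$
where $\chi_j=\chi_j(\mu,\eta)=\eta_j-\mu_j^*-\theta_j(\mu_j-\mu_j^*)$.

*Proof.* Take $b=\theta/q$ in (2). Then
$$\log(j/b_j)=\log(q/z)-\theta_j,\qquad b_j\pi_j(\mu)=\theta_j\mu_j+(1-\theta_j)\mu_j^*.$$
The last quantity is bounded above and away from zero, so $\mathcal D=D(\eta\|b\pi(\mu))$ is comparable to $|\chi|^2$. This gives (3) with the right side of (1) in place of $\lambda$. Setting $\eta=\mu$ shows that this constant is $\max_\mu L(\mu,\mu)$, attained at $\mu^*$. ∎

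The $\theta_j$ are distinct and $|S|\ge2$. We can therefore fix $v\in\mathbb R^S$ with $\sum_jv_j=0$ and $\langle\theta,v\rangle=1$. For small real $h,d$, (3) gives
$$L\big(\mu^*+hv,\ \mu^*+(h-d)v\big)\ge\lambda+d-C(h^2+d^2). \tag{4}$$

### 2.2 Admissible paths

The set $\mathcal X$ is convex, and compact for uniform convergence. For each $s$, the map $x\mapsto F_x(s)$ is concave and upper semicontinuous. To see the latter, note that uniform convergence in $\mathcal X$ implies weak $L^2$ convergence of the derivatives. The term $\int_0^s\sum_j\dot x_j\log(j\pi_j(\bar x))$ then converges. The remaining entropy term is concave and strongly continuous in $\dot x$, hence weakly upper semicontinuous.

It follows that $\underline F_x$ is upper semicontinuous. So $\Lambda(p)$ is attained for $p\le1$, and $\alpha$ is attained whenever admissible paths exist.

**Lemma 2.** Admissible paths exist if and only if $\lambda\ge0$. In that case $\alpha>\lambda$. In all cases $\max_xF_x(1)>\lambda$.

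*Proof.* For $x\in\mathcal X$, the function
$$Y(s)=F_x(s)/s+\langle\theta,\bar x(s)-\mu^*\rangle$$
is bounded on $(0,1]$. By (3), for almost every $s$,
$$sY'(s)=\lambda-F_x(s)/s-\mathcal D(\bar x(s),\dot x(s)). \tag{5}$$
If $x$ is admissible, then $Y'\le\lambda/s$. Boundedness forces $\lambda\ge0$.

Next, consider the path with velocity $\mu^*$ until time $1-\varepsilon$ and velocity $\mu^*-dv$ afterwards. Choose $d>0$ small, then $\varepsilon$ small. The integrand of $F_x$ equals $\lambda$ on the first piece, and exceeds $\lambda$ on the second by (4). This proves the remaining claims. ∎

Nearly optimal paths can be started from $\mu^*$, with strictly positive growth.

**Lemma 3.** Let $\lambda\ge0$ and $\gamma<\alpha$. There are $x\in\mathcal X$, $\sigma\in(0,1)$ and $\kappa>0$ such that $\bar x(\sigma)=\mu^*$ and
$$F_x(s)-F_x(\sigma)\ge\kappa(s-\sigma)\quad(\sigma\le s\le1),\qquad F_x(1)-F_x(\sigma)>\gamma .$$

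*Proof.* Let $x^o$ be admissible with $F_{x^o}(1)=\alpha$.

**Case $\lambda>0$.** Let $x^t$ have velocity $\mu^*$ on $[0,t]$ and velocity $\dot x^o$ afterwards. Then $F_{x^t}\ge0$ on $[0,t]$. Since $|x^t-x^o|\le2t$,
$$F_{x^t}(s)\ge F_{x^o}(s)-Ct\big(1+\log(s/t)\big)\qquad(s\ge t).$$
Let $y$ be the average of the paths $x^t$ over $t=e^{-1},\dots,e^{-K}$. The errors for those $t\le s$ sum to at most $Cs$. By concavity, $F_y(s)\ge-Cs/K$ and $F_y(1)\ge\alpha-C/K$.

Put $x(s)=(1-\varepsilon)y(s)+\varepsilon s\mu^*$. For $\varepsilon$ small and then $K$ large, we have $F_x(1)>\gamma$ and $F_x(s)\ge\varepsilon\lambda s/2$. On $[0,e^{-K}]$ we have $x(s)=s\mu^*$ and $F_x(s)=\lambda s$. Hence any sufficiently small $\sigma$ works, with $\kappa=\varepsilon\lambda/4$.

**Case $\lambda=0$.** For a path $x$, write $\phi=\bar x-\mu^*$ and $\ell=-\langle\theta,\phi\rangle$. We claim that every admissible path satisfies
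$$\int_0^1\Big(\frac{F_x(s)}s+|\phi(s)|^2\Big)\frac{ds}s<\infty,\qquad \ell\ge0. \tag{6}$$

By (5), $Y$ is nonincreasing, and both $F_x(s)/s$ and $|\chi(\bar x,\dot x)|^2$ are integrable for $ds/s$. Since $s\phi_j'=-(1-\theta_j)\phi_j+\chi_j$ and $\phi$ is bounded,
$$\phi_j(s)=\int_0^s(t/s)^{1-\theta_j}\chi_j(t)\,\frac{dt}t .$$
Young's convolution inequality gives $\phi\in L^2(ds/s)$, and Cauchy–Schwarz gives $\phi(0+)=0$. As $\liminf_{s\to0}F_x(s)/s=0$, we get $Y(0+)=0$. Thus $Y\le0$ and $\ell(s)\ge F_x(s)/s\ge0$, which proves (6).

Now let $y(s)=s(\mu^*+h(s)v)$, where $h(s)=-a/(1+|\log s|)$. Its velocity is $\mu^*+(h-d)v$ with $d=h^2/a\le a$. For small $a>0$, (4) gives $F_y>0$ on $(0,1]$.

For small $\varepsilon$, the path $x=(1-\varepsilon)x^o+\varepsilon y$ has $F_x>0$ on $(0,1]$ and $F_x(1)>\gamma$. By (6) for $x^o$, it also has $\ell(s)\ge\varepsilon a/(1+|\log s|)$, which is not integrable for $ds/s$. So by (6) for $x$, for every $\varepsilon'>0$ there is $t\in(0,1)$ with
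$$F_x(t)/t+|\phi(t)|^2\le\varepsilon'\ell(t).$$
In particular $|\phi(t)|\le\varepsilon'$.

Modify $x$ on $[0,t]$ by using velocity $\mu^*$ on $[0,t/2]$ and $\mu^*+2\phi(t)$ on $[t/2,t]$. For small $\varepsilon'$ this gives $\tilde x\in\mathcal X$ with $\tilde x=x$ on $[t,1]$. By (3), its integrand at $s\in[t/2,t]$ is at least
$$(t/s)\ell(t)-C|\phi(t)|^2\ge\ell(t)/2>0.$$
Therefore $F_{\tilde x}(t)\ge t\ell(t)/4\ge F_x(t)$, and $F_{\tilde x}\ge F_x>0$ on $[t,1]$. Since $F_{\tilde x}(t/2)=0$, the path $\tilde x$ works with $\sigma=t/2$. ∎

### 2.3 The unconstrained problem

**Lemma 4.** We have $\max_xF_x(1)=\log m$. The comparisons of $\alpha$ and $\Lambda(p)$ with $\log m$ stated in Theorems B and C hold.

*Proof.* For $s\in(0,1]$, define $\rho=\rho(s)\in[0,1/k)$ and $b(s)$ by
$$s=\frac mq\int_\rho^{1/k}\Pi(t)\,dt,\qquad b_j(s)=\frac{js}{m\,\Pi(\rho)(1-j\rho)}.$$
(These are the generating functions of [1], in the variable $s=e^{-t}$.)

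Put $\beta=1+(1-q)\nu_k/q>1$, so that $m_*=qk\beta$. The function $\Pi(t)/(1-kt)^{\beta-1}$ is positive, continuous and decreasing on $[0,1/k]$. Hence
$$1-k\rho\asymp s^{1/\beta},\qquad s\le\frac m{m_*}\Pi(\rho)(1-k\rho).$$
It follows that $j/b_j\ge m_*$, that $|\log b_j|=O(1+|\log s|)$, and that $b_j(0+)=0$ for $j<k$.

Let $\psi=(1-q)\sum_j\nu_jb_j$. Since $\rho'=-q/(m\Pi(\rho))$,
$$s\frac d{ds}\log(1-j\rho)=qb_j,\qquad s\frac d{ds}\log\Pi(\rho)=\psi,\qquad s\frac d{ds}\log\frac j{b_j}=qb_j+\psi-1. \tag{7}$$
Set $V_x(s)=\sum_jx_j(s)\log(j/b_j(s))$. Then $V_x(0+)=0$, $V_x(1)=\log m$ and $V_x(s)\ge s\log m_*$. By (2) and (7),
$$F_x(s)=V_x(s)-\int_0^sD(\dot x\,\|\,b\pi(\bar x))\,dt. \tag{8}$$
So $F_x(1)\le\log m$, with equality exactly when $\dot x=b\pi(\bar x)$ a.e.

This equation has the nonnegative solution
$$x_j(s)=(1-j\rho(s))\int_0^s\frac{(1-q)\nu_jb_j(t)}{1-j\rho(t)}\,dt=O(s).$$
To check that it lies in $\mathcal X$, let $\Sigma=\sum_j\dot x_j=\langle b,\pi(\bar x)\rangle$, which is bounded. By (7),
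$$s\Sigma'=\sum_j\big[-\dot x_j(qb_j+\psi-1)+qb_j(\dot x_j-\bar x_j)\big]=-\psi(\Sigma-1).$$
Thus $\Pi(\rho)(\Sigma-1)$ is constant. It tends to 0 as $s\to0$, so $\Sigma\equiv1$. This proves $\max_xF_x(1)=\log m$.

Suppose $m_*\ge1$. This maximizer has $F_x=V_x\ge0$, so $\alpha=\log m$ and $\Lambda(p)\ge p\log m$. The reverse inequality is clear for $p\le1$. For $p>1$ it follows from (8), which gives $F_x(1)-F_x(s)\le\log m-V_x(s)\le\log m$ for all $x$ and $s$.

Suppose $m_*<1$. Every maximizer satisfies $\dot x_j\le b_j$ a.e., and $b_j(0+)=0$ for $j<k$. Hence, as $s\to0$,
$$F_x(s)/s\to L(e_k,e_k)=\log m_*<0.$$
So every maximizer has $\underline F_x<0$. This gives $\Lambda(p)>p\log m$ for $p>1$. The strict inequalities for $\alpha$ and for $0<p<1$ follow because those maxima are attained. ∎

## 3. Moments, extinction, and the upper bound

Fix $n$. Divide $[0,n]$ into blocks at times $0=t_0<\dots<t_I=n$, all of length $\lceil\sqrt n\rceil$ except possibly a shorter last one. Let $\mathcal X_n$ consist of the $x\in\mathcal X$ that are affine between the times $t_i/n$ and for which every $nx(t_i/n)$ is an integer vector. Then $|\mathcal X_n|=e^{o(n)}$. All errors in this section are uniform over $\mathcal X_n$.

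For $x\in\mathcal X_n$, let $N_i^x$ count the individuals of generation $t_i$ whose history has letter counts $nx(t_l/n)$ at time $t_l$, for every $l\le i$. Then
$$Z(n)=\sum_{x\in\mathcal X_n}N_I^x .$$
Reproduction depends only on letter counts. So $(N_i^x)_i$ is a Galton–Watson process in a varying environment, with offspring numbers at most $K=k^{\lceil\sqrt n\rceil}=e^{o(n)}$.

Its means $A_i=\mathbb EN_i^x$ satisfy
$$\log A_i=nF_x(t_i/n)+O(\sqrt n\log n). \tag{9}$$
Indeed, suppose block $l$ has velocity $\eta$. By Stirling's formula, the logarithm of the number of orderings of its letters is $-(t_l-t_{l-1})\sum_j\eta_j\log\eta_j+O(\log n)$. Each ordering contributes to the offspring mean a product of factors $j\pi_j(\bar w)$. Here $|\bar w-\bar x(s)|=O(1/l)$ for every $s$ in the rescaled block. So the logarithm of the offspring mean is
$$n\big(F_x(t_l/n)-F_x(t_{l-1}/n)\big)+O(\log n+\sqrt n/l).$$
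The error for $l=1$ also absorbs the root's factor $j\nu_j$. Summing over $l$ gives (9).

Put $\underline A=\min_iA_i$, so that $\log\underline A=n\underline F_x+o(n)$. We claim that, for each fixed integer $d\ge1$,
$$\mathbb P(N_I^x>0)\le\underline A,\qquad \mathbb E(N_I^x)^d\le e^{o(n)}A_I^d\,\underline A^{1-d}. \tag{10}$$
The first bound is Markov's inequality at the minimizing level.

For the second, let $\Phi_d(i)$ be the $d$th moment of the number of level-$I$ descendants of one level-$i$ individual. Put $H=A_I/\underline A\ge1$, so that $\Phi_1(i)=A_I/A_i\le H$. We show by induction on $d$ that
$$\Phi_d(i)\le e^{o(n)}\Phi_1(i)H^{d-1}.$$
Expand the $d$th power of the sum over children, and apply the induction hypothesis to the terms involving at least two children. This gives
$$\Phi_d(i)\le\frac{A_{i+1}}{A_i}\Big(\Phi_d(i+1)+K^{d-1}e^{o(n)}\Phi_1(i+1)H^{d-1}\Big).$$
Thus $A_i\Phi_d(i)\le A_{i+1}\Phi_d(i+1)+e^{o(n)}A_IH^{d-1}$. Summing over levels and using $\Phi_d(I)=1$ completes the induction. The case $i=0$ is (10).

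**Proof of Theorem C.** The function
$$\Psi(p)=\log\mathbb E[(N_I^x)^p;N_I^x>0]-p\log A_I-(1-p)\log\underline A$$
is convex. It satisfies $\Psi(0)\le0$, $\Psi(1)=0$, and $\Psi(d)\le o(n)$ for every fixed integer $d\ge2$. Hence $\Psi(p)=o(n)$ for every fixed $p\ge0$. Since $Z(n)$ is a sum of $e^{o(n)}$ variables $N_I^x$,
$$\frac1n\log\mathbb E[Z(n)^p;Z(n)>0]=\max_{x\in\mathcal X_n}\{pF_x(1)+(1-p)\underline F_x\}+o(1).$$
Given $x\in\mathcal X$, averaging $\dot x$ over blocks and rounding gives $x_n\in\mathcal X_n$ with $\dot x_n\to\dot x$ in $L^1$. Then $F_{x_n}\to F_x$ uniformly. So the maximum converges to $\Lambda(p)$, and Lemma 4 gives the remaining assertions. ∎

**Extinction in Theorem A.** If $\lambda<0$, there is no admissible path, so $\Lambda(0)=\max_x\underline F_x<0$. By Theorem C, $\mathbb P(Z(n)>0)$ decays exponentially. The inequality $\lambda<\log m$ follows from Lemmas 2 and 4.

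**Upper bound in Theorem B.** Let $\alpha_\varepsilon=\max\{F_x(1):\underline F_x\ge-\varepsilon\}$. By (10), the probability that $N_I^x>0$ for some $x\in\mathcal X_n$ with $\underline F_x<-\varepsilon$ is at most $e^{-\varepsilon n+o(n)}$. The other paths contribute at most $e^{n\alpha_\varepsilon+o(n)}$ to $\mathbb EZ(n)$. Compactness and upper semicontinuity give $\alpha_\varepsilon\downarrow\alpha$ as $\varepsilon\downarrow0$. Markov's inequality and Borel–Cantelli now yield
$$\limsup_n n^{-1}\log Z(n)\le\alpha\quad\text{a.s.} \tag{11}$$

## 4. Spines

From now on $\lambda\ge0$. We will use the following bound several times.

**Lemma 5.** Let $(\mathsf M_n)$ be a real or $\mathbb R^S$-valued martingale with $\mathbb E|\mathsf M_n|^2\le C\tau_n$, where $\tau_n\ge1$ is deterministic and nondecreasing. Then
$$\mathbb P\big(\exists n:|\mathsf M_n|>A\tau_n^{2/3}\big)\le C'/A^2,$$
where $C'$ depends only on $C$.

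*Proof.* On the range $2^i\le\tau_n<2^{i+1}$, Doob's inequality gives the bound $2C\,2^{-i/3}/A^2$. Sum over $i\ge0$. ∎

Let $w$ be a word of length $n_0\ge1$. Write $\mathbb P_w$ for the law of the tree descending from an individual with history $w$, with generations numbered from $n_0$.

A *strategy from $w$* is a random sequence $(\xi_n)$ in $S$ that begins with $w$ and is adapted to a filtration $(\mathcal F_n)$. The filtration may contain extra randomness. Let $\mu_n$ be the empirical distribution of $\xi_1,\dots,\xi_n$. For $n>n_0$, put
$$\eta_n(j)=\mathbb P(\xi_n=j\mid\mathcal F_{n-1}),\qquad r_n=\log\frac{\xi_n\pi_{\xi_n}(\mu_{n-1})}{\eta_n(\xi_n)},\qquad R_n=\exp\sum_{n_0<i\le n}r_i,$$
and set $R_{n_0}=1$. Then
$$\mathbb E[r_n\mid\mathcal F_{n-1}]=L(\mu_{n-1},\eta_n),\qquad\mathbb E[r_n^2\mid\mathcal F_{n-1}]\le C. \tag{12}$$
The *energy* of the strategy is
$$\mathcal E=\sup_{n\ge n_0}\frac1{R_n}+\sum_{n>n_0}\frac{\xi_n-1}{R_n}.$$

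Given $\mathcal F_\infty$, build a tree $\hat T$ with a distinguished line of descent, the spine. The spine individual of generation $n-1$ has $\xi_n$ children. One of them, chosen uniformly, continues the spine. The others start independent trees with law $\mathbb P_{\xi_1\cdots\xi_n}$.

**Lemma 6.** Let $G$ be a measurable set of trees. If $\mathbb P(\hat T\in G,\ \mathcal E\le B)\ge\frac12$, then $\mathbb P_w(G)\ge1/(256B)$. The same holds for a strategy and energy stopped at a fixed time $N$, if $G$ depends only on the generations up to $N$.

*Proof.* For a word $w'$ extending $w$, let $Q(w')$ be the probability that $\xi$ begins with $w'$. Let $M(w')$ be the $\mathbb P_w$-expected number of individuals with history $w'$, and put $f=Q/M$. Since $M(w'j)=M(w')\,j\pi_j(\overline{w'})$,
$$f(w')=\sum_jj\pi_j(\overline{w'})f(w'j).$$
So the sum $W_n$ of $f$ over the histories of the individuals in generation $n$ is a $\mathbb P_w$-martingale.

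Let $\mathbf t$ be a tree up to generation $n$, and let $\mathbf i$ be an individual of that generation, with history $w'$. By construction,
$$\mathbb P(\hat T|_n=\mathbf t,\ \mathbf i\text{ is on the spine})=\mathbb P_w(\mathbf t)f(w'). \tag{13}$$
Thus $W_n$ is the density of the law of $\hat T|_n$ with respect to $\mathbb P_w$. By the Lebesgue decomposition theorem for density martingales [6, Theorem 4.3.5 and its proof], $W_n$ converges to some $W\in[0,\infty]$ under both laws, and the law of $\hat T$ has density $W$ on $\{W<\infty\}$.

The process
$$U_n=R_nf(\xi_1\cdots\xi_n)=\frac{Q(\xi_1\cdots\xi_n)}{\prod_{n_0<i\le n}\eta_i(\xi_i)}$$
is a nonnegative supermartingale started at 1. So $\mathbb P(\sup U_n>8)\le\frac18$. On $\{\sup U_n\le8,\ \mathcal E\le B\}$,
$$\mathbb E[W_n(\hat T)\mid\mathcal F_\infty]=\frac{U_n}{R_n}+\sum_{n_0<i\le n}(\xi_i-1)\frac{U_i}{R_i}\le8B.$$
Fatou's lemma and Markov's inequality give
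$$\mathbb P\big(\hat T\in G,\ W(\hat T)\le64B\big)\ge\tfrac12-\tfrac18-\tfrac18=\tfrac14 .$$
The left side is at most $64B\,\mathbb P_w(G)$. In the stopped case, use $W_N$ in place of $W$. ∎

**Lemma 7.** Let $0<\gamma<\alpha$. There are $\sigma\in(0,1)$ and $\varepsilon,c_\gamma>0$ with the following property. If $w$ has sufficiently large length $n_0$ and $|\bar w-\mu^*|\le\varepsilon$, then
$$\mathbb P_w\big(Z(N)\ge e^{\gamma N}\big)\ge c_\gamma,\qquad\text{where }N=\lfloor n_0/\sigma\rfloor .$$

*Proof.* Take $x,\sigma,\kappa$ from Lemma 3, and choose $\gamma'$ with $\gamma<\gamma'<F_x(1)-F_x(\sigma)$. Put $T=n_0/\sigma$. For $n_0<n\le N$, choose the letters independently with laws
$$\eta_n=T\big(x(n/T)-x((n-1)/T)\big).$$
Then $n\big(\mu_n-\bar x(n/T)\big)$ equals $n_0(\bar w-\mu^*)$ plus a martingale with bounded increments.

By Lemma 5, with probability at least $\frac34$, both this martingale and the martingale part of $\log R_n$ are bounded by $C(n-n_0)^{2/3}$ for all $n$. On that event, if $n_0$ is large, $|\mu_n-\bar x(n/T)|\le2\varepsilon$ for all $n$. Now use (12), the Lipschitz bound on $L$, and Jensen's inequality in its second argument:
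$$\log R_n\ge T\big(F_x(n/T)-F_x(\sigma)\big)-C\varepsilon(n-n_0)-C(n-n_0)^{2/3}.$$
For small $\varepsilon$ and large $n_0$, this implies $R_N\ge e^{\gamma'N}$ and $\mathcal E\le B$, with $B$ independent of $w$.

The letters are independent, so $f(\xi_1\cdots\xi_N)=1/R_N$. By (13), the tree $\hat T$ therefore satisfies
$$\mathbb P\big(R_N\ge e^{\gamma'N},\ Z(N)<e^{\gamma N}\big)\le e^{(\gamma-\gamma')N}.$$
This is at most $\frac14$ for large $n_0$, and Lemma 6 applies. ∎

From now on, let
$$G=\{\liminf_n n^{-1}\log Z(n)\ge\alpha\}.$$

**Lemma 8.** For every strategy, $\hat T\in G$ almost surely on $\{\mu_n\to\mu^*\}$.

*Proof.* Condition on $\mathcal F_\infty$ and assume $\mu_n\to\mu^*$. Fix $0<\gamma<\alpha$ and $\zeta>0$, and take $\sigma$ from Lemma 7. Since $\mu_k^*>0$, there is $c'>0$ such that, for all large $N$, the spine has at least $c'N$ siblings in the generations $[\sigma N,(1+\zeta)\sigma N]$.

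Their subtrees are independent, and Lemma 7 applies to each. So, except with probability $(1-c_\gamma)^{c'N}$, some $N'\in[N,(1+\zeta)N]$ has $Z(N')\ge e^{\gamma N}$. This forces $Z(N)\ge k^{-\zeta N}e^{\gamma N}$. Apply Borel–Cantelli, then let $\zeta\downarrow0$ and $\gamma\uparrow\alpha$ along sequences. ∎

## 5. Survival, including the critical case

By (4), drifting towards $\mu^*$ along $v$ gives a first-order gain, while being away from $\mu^*$ costs only a second-order term. A logarithmically slow drift keeps the gain ahead of the cost forever.

For a small constant $a>0$, define
$$h_n=\frac a{1+\log(n/n_0)},\qquad\mu_n^\circ=\mu^*+h_nv\qquad(n\ge n_0),$$
$$\eta_n^\circ=n\mu_n^\circ-(n-1)\mu_{n-1}^\circ=\mu^*+(h_{n-1}-d_n)v\qquad(n>n_0),$$
where
$$d_n=n(h_{n-1}-h_n)=n\log\Big(\frac n{n-1}\Big)\frac{h_nh_{n-1}}a.$$
We have $h_nh_{n-1}/a\le d_n\le2a$ and $h_{n-1}\le2h_n$. Hence $h_{n-1}^2+d_n^2\le4ad_n$.

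Fix $a$ small, independently of $n_0$. Then all coordinates of $\mu_n^\circ$ and $\eta_n^\circ$ are at least $c_0=\frac12\min_j\mu_j^*$, and (4) gives
$$L(\mu_{n-1}^\circ,\eta_n^\circ)\ge\lambda+\frac{d_n}2\ge\lambda+\frac a{2(1+\log(n/n_0))^2}. \tag{14}$$

Starting from any nonempty word $w$, choose independent letters with laws $\eta_n^\circ$. By Lemma 5, almost surely $|\mu_n-\mu_n^\circ|=O(n^{-1/3})$, and the martingale part of $\log R_n$ is $O(n^{2/3})$. By (12) and (14), $\log R_n\ge cn/\log^2n$ eventually. So $\mathcal E<\infty$ almost surely.

Since $\hat T$ is infinite, Lemma 6 gives
$$u(w):=\mathbb P_w(\text{survival})>0 .$$
This completes the proof of Theorem A. ∎

## 6. Growth on the whole survival event

The usual zero–one argument for Galton–Watson trees is unavailable, because subtrees have different laws. We use the following comparison instead.

**Proposition 9.** There is $c>0$ such that $\mathbb P_w(G)\ge c\,u(w)$ for every nonempty word $w$.

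**Proof of Theorem B from Proposition 9.** Let $\mathcal G_n$ be generated by the tree up to generation $n\ge1$. If a subtree belongs to $G$, so does the whole tree. Summing over the individuals $\mathbf i$ of generation $n$, with histories $w(\mathbf i)$, we get
$$\mathbb P(G\mid\mathcal G_n)\ge1-\exp\Big(-c\sum_{\mathbf i}u(w(\mathbf i))\Big)\ge1-\exp\big(-c\,\mathbb P(\text{survival}\mid\mathcal G_n)\big).$$
By Lévy's zero–one law, $\mathbf 1_G\ge1-e^{-c}>0$ almost surely on survival. Together with (11) and Lemmas 2 and 4, this proves Theorem B. ∎

It remains to prove Proposition 9. Fix $w$ of length $n_0$ and write $u=u(w)$. We first construct a strategy of energy $O(1/u)$. We then steer it to $\mu^*$, keeping its energy of that order.

### 6.1 The canonical strategy

Write $u_n=u(\xi_1\cdots\xi_n)$, and define a strategy by
$$\eta_n(j)=\pi_j(\mu_{n-1})\,\frac{1-\big(1-u(\xi_1\cdots\xi_{n-1}j)\big)^j}{u_{n-1}}.$$
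These numbers sum to 1 by the branching property.

**Lemma 10.** This strategy satisfies
$$R_n\ge u,\qquad\sum_{n>n_0}(\xi_n-1)\frac u{R_n}\le k. \tag{15}$$
If $\lambda=0$, then also $\mu_n\to\mu^*$ almost surely.

*Proof.* Define $\omega_n\in[0,1)$ by
$$1-\omega_n=\frac{1-(1-u_n)^{\xi_n}}{\xi_nu_n}=\frac1{\xi_n}\sum_{i=0}^{\xi_n-1}(1-u_n)^i .$$
Then $(\xi_n-1)u_n\le k\omega_n$ and $e^{-r_n}=(1-\omega_n)u_n/u_{n-1}$. Therefore
$$u/R_n=u_n\prod_{n_0<i\le n}(1-\omega_i).$$
Both bounds in (15) follow, since $\sum_n\omega_n\prod_{n_0<i<n}(1-\omega_i)\le1$.

Now let $\lambda=0$. Summation by parts and $R_i\ge u$ give $\sum_{n_0<i\le n}r_i/i\ge\log u$. Also $\mu_i-\mu_{i-1}=(e_{\xi_i}-\mu_{i-1})/i$. Taking expectations and using (3) and (12),
$$\log u\le-\mathbb E\langle\theta,\mu_n-\mu_{n_0}\rangle-\sum_{n_0<i\le n}\frac{\mathbb E\,\mathcal D(\mu_{i-1},\eta_i)}i.$$
Hence $\sum_i|\chi(\mu_{i-1},\eta_i)|^2/i<\infty$ almost surely. By Kronecker's lemma and Cauchy–Schwarz, the Cesàro averages of $|\chi(\mu_{i-1},\eta_i)|$ tend to 0.

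By Lemma 5, $\mu_n-n^{-1}\sum_{n_0<i\le n}\eta_i\to0$ almost surely. The definition of $\chi$ then gives
$$\limsup_n|\mu_n-\mu^*|\le(\max_j\theta_j)\,\limsup_n|\mu_n-\mu^*|.$$
Since $\max_j\theta_j<1$, this limit superior is 0. ∎

### 6.2 Resampling one letter

**Lemma 11.** Let $\mu,\mu^\circ,\eta,\eta^\circ\in\Delta$ with $\min_j\eta^\circ(j)\ge c_0$, and let $0<\varepsilon\le1$. Take independent $\xi\sim\eta$, $\xi^\circ\sim\eta^\circ$ and $J\sim\mathrm{Bernoulli}(\varepsilon)$. Let $\xi'=\xi^\circ$ if $J=1$, and $\xi'=\xi$ otherwise. Put
$$\tilde\mu=(1-\varepsilon)\mu+\varepsilon\mu^\circ,\qquad\eta'=(1-\varepsilon)\eta+\varepsilon\eta^\circ,$$
$$X=\log\frac{\xi'\pi_{\xi'}(\tilde\mu)}{\eta'(\xi')}-(1-\varepsilon)\log\frac{\xi\pi_\xi(\mu)}{\eta(\xi)}.$$
There is a variable $\tilde X\le X$, measurable in $X$ and the parameters, with
$$\mathbb E\tilde X\ge\varepsilon L(\mu^\circ,\eta^\circ),\qquad\mathbb E\tilde X^2\le C\varepsilon .$$

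*Proof.* Let $\ell=-\log\eta(\xi)\ge0$, so that $\mathbb E\ell^2\le C$. On $\{J=0\}$,
$$X=O(\varepsilon)+\varepsilon\ell-\log\frac{\eta'(\xi)}{\eta(\xi)},\qquad1-\varepsilon\le\frac{\eta'(\xi)}{\eta(\xi)}\le1+\frac\varepsilon{\eta(\xi)}.$$
For $t\ge0$, both $\log(1+t)$ and $\log^2(1+t)$ are at most $t$. Apply this with $t=\varepsilon/\eta(\xi)$ and with $t=\varepsilon/(1-\varepsilon)$. Since $\mathbb E[1/\eta(\xi)]\le|S|$ and $\mathbb P(J=0)=1-\varepsilon$, we obtain
$$\mathbb E[\,|X|+X^2;\,J=0]\le C\varepsilon.$$
On $\{J=1\}$ we have $X=O(1)-\log\eta'(\xi^\circ)-(1-\varepsilon)\ell$. So the negative part $X^-$ satisfies
$$\mathbb E[X^-+(X^-)^2;\,J=1]\le C\varepsilon.$$

Let $K$ be a large constant. If $\min_j\eta'(j)\ge e^{-K}$, take $\tilde X=X$. Then $X\le K+C$ on $\{J=1\}$, which gives the second moment bound. By concavity,
$$\mathbb EX=L(\tilde\mu,\eta')-(1-\varepsilon)L(\mu,\eta)\ge\varepsilon L(\mu^\circ,\eta^\circ).$$

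Otherwise, choose $j$ with $\eta'(j)<e^{-K}$ and take $\tilde X=\min(X,K)$. The second moment bound again holds. The event $\{J=1,\ \xi^\circ=j,\ \eta(\xi)\ge1/|S|\}$ has probability at least $\varepsilon c_0/|S|$, and $\tilde X\ge K-C$ on it. Hence
$$\mathbb E\tilde X\ge\varepsilon\big(c_0(K-C)/|S|-C\big),$$
with $C$ independent of $K$. Fix $K$ so that this is at least $\varepsilon\max L$. ∎

### 6.3 Proof of Proposition 9

Let $\delta\in[0,1]$, to be chosen below. **No constant in this proof depends on $w$ or $\delta$.** For $n\ge n_0$, set
$$\varepsilon_n=\min\{1,\ n_0^{-1}(n/n_0)^\delta\},\qquad\tau_n=n\varepsilon_n,\qquad s_n=\sum_{n_0<i\le n}\varepsilon_i.$$
Then $\tau_{n_0}=1$ and $\tau_n\ge n/n_0$. For $n>n_0$,
$$0\le(n-1)(\varepsilon_n-\varepsilon_{n-1})\le\delta\varepsilon_n,\qquad\varepsilon_n\le\tau_n-\tau_{n-1}\le2\varepsilon_n.$$
Consequently,
$$\frac{\tau_n-1}2\le s_n\le\tau_n,\qquad\sum_{n_0<i\le n}\varepsilon_i\tau_i^{-1/3}\le\tfrac32\tau_n^{2/3},\qquad\sum_{i>n_0}\varepsilon_i\tau_i^{-2}\le1. \tag{16}$$

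Run the canonical strategy $\xi$. Independently, for $n>n_0$, take independent letters $\xi_n^\circ\sim\eta_n^\circ$ as in Section 5, and independent $J_n\sim\mathrm{Bernoulli}(\varepsilon_n)$. Define $\xi'$ by replacing $\xi_n$ with $\xi_n^\circ$ whenever $J_n=1$. The sequence $\xi$ itself evolves without seeing these replacements.

In the joint filtration, $\xi'$ is a strategy from $w$ with $\eta_n'=(1-\varepsilon_n)\eta_n+\varepsilon_n\eta_n^\circ$. Primes refer to this strategy.

**Step 1: the empirical distribution.** Put
$$E_n=n\big(\mu_n'-(1-\varepsilon_n)\mu_n-\varepsilon_n\mu_n^\circ\big).$$
Then $|E_{n_0}|\le2$, because $n_0\varepsilon_{n_0}=1$. Moreover,
$$E_n-E_{n-1}=\big[e_{\xi_n'}-(1-\varepsilon_n)e_{\xi_n}-\varepsilon_n\eta_n^\circ\big]+(n-1)(\varepsilon_n-\varepsilon_{n-1})(\mu_{n-1}-\mu_{n-1}^\circ).$$
The bracket is a martingale difference of norm at most $2(J_n+\varepsilon_n)$, so its second moment is at most $C\varepsilon_n$. By Lemma 5, with probability at least $\frac9{10}$,
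$$|E_n|\le C\tau_n^{2/3}+2\delta\tau_n\qquad\text{for all }n\ge n_0. \tag{17}$$
Write $\tilde\mu_n=(1-\varepsilon_n)\mu_{n-1}+\varepsilon_n\mu_{n-1}^\circ$. On the event (17),
$$|\mu_{n-1}'-\tilde\mu_n|\le\frac{|E_{n-1}|}{n-1}+2(\varepsilon_n-\varepsilon_{n-1})\le C\varepsilon_n(\tau_n^{-1/3}+\delta). \tag{18}$$

**Step 2: comparing $R'$ with $R$.** Apply Lemma 11 conditionally on $\mathcal F_{n-1}$, with parameters $\mu_{n-1},\mu_{n-1}^\circ,\eta_n,\eta_n^\circ,\varepsilon_n$. This gives variables $\tilde X_n$. By Lemma 5, with probability at least $\frac9{10}$,
$$\sum_{n_0<i\le n}\tilde X_i\ge\sum_{n_0<i\le n}\varepsilon_iL(\mu_{i-1}^\circ,\eta_i^\circ)-C\tau_n^{2/3}\qquad\text{for all }n. \tag{19}$$
Since $\log\pi_j$ is Lipschitz,
$$r_i'\ge(1-\varepsilon_i)r_i+\tilde X_i-C|\mu_{i-1}'-\tilde\mu_i|.$$
Sum this inequality, and use (14), (16), (18) and $i/n_0\le\tau_n$ for $i\le n$. On the events (17) and (19), we obtain
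$$\log R_n'\ge\sum_{n_0<i\le n}(1-\varepsilon_i)r_i+\Big(\lambda-C_1\delta+\frac a{2(1+\log\tau_n)^2}\Big)s_n-C\tau_n^{2/3}.$$

Now choose $\delta=\min(1,\lambda/C_1)$. Since $s_n\ge(\tau_n-1)/2$, the terms after the first sum total at least $2\log\tau_n-C$.

The weights $1-\varepsilon_i$ are nonincreasing, and $\log(R_i/u)\ge0$ by (15). Summation by parts therefore gives
$$\sum_{n_0<i\le n}(1-\varepsilon_i)r_i\ge(1-\varepsilon_n)\log(R_n/u)+\log u.$$
We conclude that
$$\frac u{R_n'}\le C\tau_n^{-2}\Big(\frac u{R_n}\Big)^{1-\varepsilon_n}. \tag{20}$$

**Step 3: the energy.** Both $u/R_n$ and $\tau_n^{-2}$ are at most 1, so (20) gives $u/R_n'\le C\tau_n^{-2}$. Using $\tau_n^{-2}\le(\tau_n^{-2})^{\varepsilon_n}$ and the weighted arithmetic–geometric mean inequality, it also gives
$$u/R_n'\le C\big(u/R_n+\varepsilon_n\tau_n^{-2}\big).$$
Since $\xi_n'-1\le(\xi_n-1)+kJ_n$,
$$u\,\mathcal E'\le C+C\sum_{n>n_0}(\xi_n-1)\frac u{R_n}+C\sum_{n>n_0}(\varepsilon_n+J_n)\tau_n^{-2}.$$
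The first sum is at most $k$ by (15). The second has mean at most 2 by (16), so it is at most 20 with probability at least $\frac9{10}$. Thus, with probability at least $\frac7{10}$, (17) holds and $\mathcal E'\le C/u$.

**Step 4: convergence to $\mu^*$.** If $\lambda>0$, then $\delta>0$ and $\varepsilon_n=1$ eventually. Hence $\eta_n'\to\mu^*$, and $\mu_n'\to\mu^*$ almost surely.

If $\lambda=0$, then $\delta=0$, and (17) gives $E_n/n\to0$. We have $\mu_n^\circ\to\mu^*$, and $\mu_n\to\mu^*$ by Lemma 10. So $\mu_n'\to\mu^*$ almost surely on the event (17).

In both cases, Lemma 8 gives $\mathbb P(\hat T'\in G,\ \mathcal E'\le C/u)\ge\frac7{10}$. Lemma 6 then yields $\mathbb P_w(G)\ge cu$. ∎

## 7. Proof of Corollary D

The function $t\mapsto\lambda(t)$ is continuous and strictly increasing on $(0,1]$. By Jensen's inequality, $\lambda(t)\le\log(qk+(1-q)tk)$, which is negative for small $t$. Also
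$$\lambda(1)\ge L(\nu^+,\nu^+)=\sum_j\nu_j^+\log j>0.$$
Let $t_c$ be the zero of $\lambda$. Claims 1 and 2 follow from Theorems A and B. At $t_c$ we have $\log m>\lambda=0$, and $m$ is continuous in $t$. This gives claim 3. ∎

In the concrete example, $\Pi(t)=(1-t)(1-2t)^{1/6}$ has integral $\frac{30}{91}$ over $[0,\frac12]$. So $m=\frac{91}{90}$. Taking $\eta=\mu$ and $b=(\frac23,\frac{12}5)$ in (2) gives
$$\lambda\le\max\Big\{\log\tfrac32+\tfrac29,\ \log\tfrac56+\tfrac45\Big\}+\tfrac{16}{45}-1=\log\tfrac32-\tfrac{19}{45}<0.$$
By Theorem A, extinction is almost sure.
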